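\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\Pabc}{\mathbb{P}^1_{a,b,c}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\AI}{A_\infty}
\newcommand{\Fuk}{\mathcal{F}uk}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\LM}{\mathcal{LM}^{\BL}}
\newcommand{\val}{\operatorname{val}}
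\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Homological mirror symmetry for $\Pabc$]{Homological mirror symmetry for $\Pabc$ with arbitrary orders and bulk deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove homological mirror symmetry for every sphere with three orbifold points and every bulk deformation of positive valuation, twisted sectors included. The Fukaya category contains arbitrary immersed curves in the smooth locus with arbitrary weak bounding cochains. This extends a theorem of Cho, Hong and Lau, which covers the undeformed elliptic and hyperbolic cases.

We also determine exactly when their localized mirror functor is itself an equivalence. It is one in the undeformed spherical case, which they left open, but it fails to be one for some bulk deformations.
\end{abstract}

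\maketitle
\tableofcontents

\section{Introduction}

Cho, Hong and Lau \cite{CHL} attached to a weakly unobstructed Lagrangian immersion $\BL$ a potential $W$ and an $\AI$-functor $\LM$ from the Fukaya category to matrix factorizations of $W$. For the Seidel Lagrangian \cite{Se} in the orbifold sphere $\cX=\Pabc$, they proved that $\LM$ is a derived equivalence when
$$\chi:=\tfrac1a+\tfrac1b+\tfrac1c-1\le0.$$
They left open the spherical case $\chi>0$, where $W$ has several critical points.

Their theorem also concerns only the origin of big quantum cohomology. Amorim, Cho, Hong and Lau \cite{ACHL} later constructed a potential $W_\tau$ for every bulk class $\tau\in H^*_{orb}(\cX;\Lambda_+)$. It belongs to the Tate algebra $\cO=\Lambda\langle\langle x,y,z\rangle\rangle$, and they identified its Jacobian ring with the quantum cohomology at $\tau$. On the open string side, they suggested that $\BL$ with its bounding cochains should split-generate, assuming an orbifold version of Abouzaid's generation criterion.

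\smallskip
\noindent\textbf{Question}: \emph{Does homological mirror symmetry hold for all $(a,b,c)$ and all $\tau$, and is it induced by $\LM$?}
\smallskip

The first part has a positive answer.

\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:A}
For all $a,b,c\ge2$, all $\tau\in H^*_{orb}(\Pabc;\Lambda_+)$ and all $\lambda\in\Lambda$, there is an equivalence of triangulated categories
$$D^\pi\Fuk_\lambda(\Pabc,\tau)\cong D^\pi\MF(\cO,W_\tau-\lambda).$$
The left side is split-generated by three curves smoothly isotopic to $\BL$, equipped with weak bounding cochains.
\end{theorem}

The answer to the second part depends on $\tau$. In the coordinates of \cite{ACHL}, the weak bounding cochains of $\BL$ fill only the smaller polydisc $\val(x),\val(y),\val(z)>3$. We call it the \emph{Maurer--Cartan polydisc}, and $\LM$ takes values in matrix factorizations over it.

\begin{theorem}[see Theorem \ref{thm:loc}]\label{thm:B}
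The category $D^\pi\Fuk_\lambda(\Pabc,\tau)$ is a product of nonzero factors indexed by the critical points of $W_\tau$ with value $\lambda$. The functor $D^\pi\LM$ is the projection onto the factors whose critical points lie in the Maurer--Cartan polydisc.
\end{theorem}

Critical points do leave this polydisc for some $\tau$ \cite[Section 8]{ACHL}. For such $\tau$ the functor $\LM$ is not faithful, and $\BL$ with its weak bounding cochains does not split-generate. This never happens for $\tau=0$, so the hypothesis $\chi\le0$ can be removed from the theorem of \cite{CHL}.

\begin{corollary}[see Corollary \ref{cor:zero}]
For $\tau=0$, all $a,b,c\ge2$ and all $\lambda$, the functor $D^\pi\LM$ is an equivalence.
\end{corollary}

\begin{remark}
We take the construction of the bulk-deformed $\AI$-operations from \cite{ACHL,CP,Fu}. The properties that we use are listed in Section \ref{sec:fuk}. As in \cite{CHL}, curves through orbifold points are not objects. The proof in \cite{CHL} applies the generation criterion of \cite{AFOOO} on a smooth cover, which does not accommodate twisted sectors. We use neither that criterion nor an open-closed map.
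\end{remark}

\begin{remark}
Mirror symmetry for the pair of pants is due to Abouzaid, Auroux, Efimov, Katzarkov and Orlov \cite{AAEKO}. Its localized mirror functor was studied on closed curves in \cite{CJKR,CR}. Propositions \ref{prop:pants} and \ref{prop:koszul} are versions of this known theory, which we prove directly in our model. Bocklandt and van de Kreeke \cite{BK} deformed the localized mirror functor for gentle algebras of punctured surfaces, with one formal parameter for each puncture. Theorem \ref{thm:ff} is a deformation argument in the same spirit. The new difficulty is to reach all closed curves and bounding cochains over the Novikov field.
\end{remark}

\subsection{Balanced curves}
For curves that are balanced in a sense adapted from Seidel \cite{Se}, the Gauss--Bonnet theorem determines the area of a polygon from its corners and its behavior at the orbifold points. Gauss--Bonnet was used in \cite{ACHL} to prove that $W_\tau$ converges. We use it to rescale the whole category of balanced curves into a small deformation of the Fukaya category of the pair of pants. The mirror functor then extends beyond the Maurer--Cartan polydisc on a class of \emph{admissible} objects, and is fully faithful on them.

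\subsection{Generation by geodesics}
Many curves are not balanced, for example a small circle around an orbifold point. We approximate an arbitrary curve by a zigzag of segments of closed geodesics. The triangles between the curve and the zigzag exhibit it as an approximate retract of a complex of geodesics. Approximate retracts in filtered Fukaya categories are studied systematically by Ambrosioni, Biran and Cornea \cite{ABC}. Our complex is curved, and we correct it by a Newton iteration to an admissible object containing the given one as a summand.

\medskip
Section \ref{sec:alg} contains this algebraic correction. Section \ref{sec:floer} sets up the Floer theory and proves the area formula. Section \ref{sec:zig} introduces zigzags and treats the pair of pants. Section \ref{sec:functor} studies the extended functor, Section \ref{sec:gen} proves generation by geodesics, and Section \ref{sec:hms} deduces the results above.

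\section{Algebraic transfer of bounding cochains}\label{sec:alg}

Let $\Lambda$ be the Novikov field over $\C$, with valuation $\val$, valuation ring $\Lambda_0$ and maximal ideal $\Lambda_+$. Consider a $\Z/2$-graded, strictly unital, curved $\AI$-category over $\Lambda_0$ whose morphism modules are free of finite rank. Inputs of $m_k$ are read from left to right. We enlarge the category by sums, shifts, and twists by odd cochains with coefficients in $\Lambda_+$.

Fix $\lambda\in\Lambda_+$ and replace $m_0$ by $m_0-\lambda e$. An object is \emph{flat} if $m_0=0$, and \emph{$\epsilon$-flat} if $m_0\equiv0$ mod $T^\epsilon$. The $\epsilon$-flat objects form an uncurved category over $\Lambda_0/T^\epsilon$. Let $\cH_\epsilon$ be its triangulated category of twisted complexes.

The first lemma is a quantitative form of the obstruction theory of \cite{FOOO}.

\begin{lemma}\label{lem:newton}
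Let $E$ be flat and $Q$ be $\epsilon$-flat. Let $\phi:E\to Q$ be a morphism of $\cH_\epsilon$ such that $T^\delta$ kills the identity of $\Cone(\phi)$, where $0\le2\delta<\epsilon$. Then there is an odd $\beta\in T^{\epsilon-\delta}\hom(Q,Q)$ such that $(Q,\beta)$ is flat and isomorphic to $E$ over $\Lambda$.
\end{lemma}

\begin{proof}
Lift $\phi$ to $\Lambda_0$, and let $A$ be the endomorphism algebra of $E[1]\oplus Q$ twisted by $\phi$. This twist involves only finite sums. Let $I\subset A$ consist of the morphisms with target $Q$. An operation whose last input is in $I$ has output in $I$, and the curvature of $A$ lies in $T^\epsilon I$. Choose $h\in A$ with $m_1(h)\equiv T^\delta e$ mod $T^\epsilon$.

Suppose that $\gamma\in T^{\epsilon-\delta}I$ is odd and $R=m_0^\gamma$ lies in $T^\nu I$ with $\nu\ge\epsilon$. This holds for $\gamma=0$. Since $m_1^\gamma R=0$, the $\AI$-relation for $(h,R)$ gives
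$$m_1^\gamma m_2^\gamma(h,R)\equiv\pm m_2^\gamma(m_1^\gamma h,R)\equiv\pm T^\delta R\mod T^{\nu+\epsilon-\delta}.$$
Add $\mp T^{-\delta}m_2^\gamma(h,R)\in T^{\nu-\delta}I$ to $\gamma$. The new curvature has valuation at least
$$\min(\nu+\epsilon-2\delta,\,2\nu-2\delta)=\nu+(\epsilon-2\delta).$$
The iteration therefore converges to some $\gamma\in T^{\epsilon-\delta}I$ with $m_0^\gamma=0$. Its two components are a cochain $\beta$ making $Q$ flat and a correction making $\phi$ closed.

Finally, $m_1^\gamma h=T^\delta e'$ with $e'\equiv e$ mod $T^{\epsilon-2\delta}$. Multiplication by $e'$ is a bijective chain map of $A$ which vanishes on cohomology over $\Lambda$. So the cone of the corrected $\phi$ is zero over $\Lambda$.
\end{proof}

\begin{prop}\label{prop:retract}
Let $E$ be flat and $N$ be $\epsilon$-flat. Suppose that $f:E\to N$ and $g:N\to E$ satisfy $g\circ f=T^\delta$ in $\cH_\epsilon$, that $f$ has coefficients in $\Lambda_+$, and that $0<8\delta<\epsilon$. Then some twist of $N\oplus N[1]$ by a cochain with coefficients in $\Lambda_+$ is flat and isomorphic to $E\oplus E[1]$ over $\Lambda$.
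\end{prop}

\begin{proof}
Put $u=T^\delta-f\circ g$ and $Q=\Cone(u)$. Then $Q$ is an $\epsilon$-flat twist of $N\oplus N[1]$ by a cochain with coefficients in $\Lambda_+$. In $\cH_\epsilon$ we have $u\circ f=0$ and $g\circ u=0$. So $(f,f)$ extends to a morphism from the triangle on $0:E\to E$ to the triangle on $u$. Let $\phi:E\oplus E[1]\to Q$ be its third component.

Apply $H=\Hom^*(Y,-)$ for any $Y\in\cH_\epsilon$. We get a map from the split sequence for $H(E\oplus E[1])$ to
$$0\to\operatorname{coker}H(u)\to H(Q)\to\ker H(u)\to0.$$
The outer maps are induced by $f$. In both cases $g$ induces a map in the other direction, and both composites are $T^\delta$. By the snake lemma, $T^{2\delta}$ kills the kernel and cokernel of $H(\phi)$. Hence $T^{4\delta}$ kills $H(\Cone\phi)$. Take $Y=\Cone\phi$ and apply Lemma \ref{lem:newton}.
\end{proof}

\section{Immersed Floer theory and the area formula}\label{sec:floer}

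\subsection{The Fukaya category}\label{sec:fuk}
Following \cite{ACHL}, we scale $\omega$ so that $\cX$ has area $8$. Let $p_a,p_b,p_c$ be the orbifold points and $P$ their complement. The unit component of $\tau$ shifts $m_0$ and $W_\tau$ by the same constant. A component $\tau^2[pt]$ acts through the valuation-preserving automorphism $T^r\mapsto T^r\exp(r\tau^2/8)$ of $\Lambda$. We may therefore assume that $\tau$ is a combination of twisted sectors.

A \emph{curve} is an immersed oriented circle in $P$. A \emph{brane} is a curve with a spin structure and a $\Z/2$-graded flat complex vector bundle. A \emph{collection} is a finite set of curves, including $\BL$, whose union has only transverse double points. To this union we apply the de Rham construction of immersed Floer theory \cite[Section 3]{Fu} (see also \cite{AJ}), with orbi-discs included as in \cite{CP} and \cite[Section 2]{ACHL}. Morphisms consist of forms on the curves and two generators $p,\bar p$ for each double point, with coefficients in the bundles. We use the following properties.

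\begin{enumerate}
\item[(F1)] The operations are sums over classes $\Delta$ of stable holomorphic orbi-polygons, weighted by $T^{\omega(\Delta)}$, by parallel transport, and by the coefficients of $\tau$ at the orbifold markings. An empty moduli space contributes zero. The degree of a contribution is given by the virtual dimension.
\item[(F2)] An embedded convex polygon in $P$ counts with coefficient $\pm1$. The energy zero part contains the units and the de Rham differential, and sends $(p,\bar p)$ to a $1$-form of integral $\pm1$ concentrated at the double point.
\item[(F3)] The structure on a collection extends to any larger collection. On $\BL$ we use the structure of \cite{ACHL}.
\end{enumerate}

We pass to the canonical model on cohomology \cite[Section 5.4]{FOOO}. Morphism modules then have finite rank, and operations are sums over trees of polygons.

An object of $\Fuk_\lambda(\cX,\tau)$ is a direct sum of branes with an odd cochain $\beta$, with coefficients in $\Lambda_+$, such that $\sum_km_k(\beta,\dots,\beta)=\lambda e$. Morphisms are tensored with $\Lambda$. In the main theorems the collection is arbitrary, provided that it contains the three curves of Section \ref{sec:three}.

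\subsection{The Seidel Lagrangian and its potential}
The curve $\BL$ has three double points, with odd generators $X,Y,Z$. It divides $\cX$ into two triangles of area $1$ and three lunes of area $2$. The lunes opposite to $X,Y,Z$ contain $p_a,p_b,p_c$ respectively. Give $\BL$ its nontrivial spin structure and put
$$\bb=T^{-3}(xX+yY+zZ).$$
Recall that $\cO$ is the ring of power series over $\Lambda$ whose coefficients tend to zero.

\begin{theorem}[\cite{ACHL}]\label{thm:achl}
We have $\sum_km_k(\bb,\dots,\bb)=We$, where $W=W_\tau\in\cO$ has the form
$$W=-T^{-8}xyz\pm x^a\pm y^b\pm z^c+W_+$$
and $W_+$ has coefficients in $\Lambda_+$. The Jacobian ideal of $W$ has codimension $a+b+c-1$ in $\cO$.
\end{theorem}

Passing to the canonical model does not change $W$, since the transfer homotopy vanishes on even elements. By a \emph{critical point} we mean one in $\Lambda_0^3$.

\begin{lemma}\label{lem:crit}
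The coordinates of a critical point have positive valuations, and at most one of these valuations is less than $4$. Critical values lie in $\Lambda_+$.
\end{lemma}

\begin{proof}
The critical equations give $xy,yz,zx\in T^8\Lambda_0$. So at most one valuation is less than $4$, and $\val(xyz)\ge12$. The equation $x\partial_xW=0$ now gives $x^a\in\Lambda_+$, and similarly for $y$ and $z$. Every term of $W$ is then in $\Lambda_+$.
\end{proof}

\subsection{Balanced curves}
Let $\mathbb{P}TP$ be the bundle of tangent lines of $P$. The tangent lifts of small circles around the three punctures form a basis of $H_1(\mathbb{P}TP;\R)$. Hence there is a $1$-form $\vartheta$ on $\mathbb{P}TP$, unique up to exact forms, such that
$$d\vartheta=\omega,\qquad\int_{\partial D}\vartheta=\omega(D)\quad\text{for each small disc $D$ around an orbifold point.}$$
The sum of these three lifts is homologous to twice the fiber, so Stokes' theorem shows that $\vartheta$ has integral $4$ on a fiber.

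Let $\gamma$ be a loop in $\mathbb{P}TP$ whose projection bounds a chain $\Delta$ in the underlying sphere. Let $\mu$ be its Maslov index there, and let $d_a,d_b,d_c$ be the multiplicities of $\Delta$ at the orbifold points. Then
\begin{equation}\label{eq:GB}
\int_\gamma\vartheta=\omega(\Delta)+4\mu-8(d_a+d_b+d_c).
\end{equation}
Indeed, by Stokes' theorem and additivity it suffices to check this for a fiber and for the three small discs.

A curve $K$ is \emph{balanced} if $\vartheta$ has integral zero on its tangent lift. A \emph{phase} on $K$ is then a primitive $\varphi$ of $\vartheta|_K$. For a generator $p$ from a branch $K_0$ to a branch $K_1$ with phases $\varphi_0,\varphi_1$, define the \emph{weight}
$$w(p)=\varphi_0(p)-\varphi_1(p)+\int\vartheta,$$
where the integral is over the shortest counterclockwise rotation from $T_pK_0$ to $T_pK_1$. Give weight $4$ to $0$-forms and weight $0$ to $1$-forms, adding $\varphi_0-\varphi_1$ if two copies of a curve have different phases. Poincar\'e dual generators satisfy $w(p)+w(\bar p)=4$.

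\begin{prop}[Area formula]\label{prop:area}
Suppose that $\Delta$ contributes to the coefficient of $p_0$ in $m_k(p_1,\dots,p_k)$, and that all curves involved are balanced. Let $\iota_j$ be the ages of the inserted twisted sectors. Then
\begin{equation}\label{eq:area}
\omega(\Delta)=\sum_{i=1}^kw(p_i)-w(p_0)-4+8n,\qquad n=\frac{d_a}a+\frac{d_b}b+\frac{d_c}c+\sum_j(1-\iota_j).
\end{equation}
The number $n$ is a nonnegative integer. It is zero exactly when the polygon lies in $P$.
\end{prop}

\begin{proof}
First work with forms. Complete the tangent lift of the boundary to a loop $\gamma$ by counterclockwise rotations at the corners. The Chern--Weil Maslov index is
$$\mu_{CW}=\mu-2\sum_{i=a,b,c}d_i(1-1/i).$$
By \cite[Section 2.3]{ACHL}, the virtual dimension with only the corners marked on the boundary is
$$D=\mu_{CW}+2\sum_j(1-\iota_j)-2=\mu-2(d_a+d_b+d_c)+2n-2.$$
The integral $\int_\gamma\vartheta$ is the sum of the weights of the corners among $\bar p_0,p_1,\dots,p_k$. By \eqref{eq:GB} it equals $\omega(\Delta)+4D+8-8n$. Each further boundary marking adds one to the dimension, so a nonzero contribution requires $-D$ to be the number of $0$-forms among $\bar p_0,p_1,\dots,p_k$. This gives \eqref{eq:area}. The transfer homotopy raises weights by $4$, so the formula also holds for trees.

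The multiplicities $d_i$ are nonnegative. By monodromy, $d_i/i$ is congruent modulo $\Z$ to the sum of the ages inserted at $p_i$. So $n$ is a nonnegative integer. The last assertion follows from the open mapping theorem.
\end{proof}

Consider a curve ambient isotopic to $\BL$ in $P$. Its tangent lift is the difference of the completed boundaries of its two triangles. By \eqref{eq:GB}, it is balanced exactly when these triangles have equal areas. We then call it a \emph{Seidel curve}. One triangle and the lune around $p_a$ form a monogon with corner $X$, so \eqref{eq:GB} also gives
\begin{equation}\label{eq:wX}
w(X)=\text{area of a triangle}+\text{area of the lune around }p_a.
\end{equation}
The same holds for $Y$ and $Z$. For $\BL$ all three weights are $3$.

\subsection{The rescaled category}
A curve is \emph{taut} if it is balanced, its lifts to the universal cover of $P$ are embedded lines, and its class in $\pi_1(P)$ is neither peripheral nor a proper power. Seidel curves are taut. They represent the commutator of a pair of free generators, and their subloops at double points are nonzero in $H_1(P)$.

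For taut branes with phases, put $\hat p=T^{-w(p)}p$ and $\hat m_k=T^4m_k$. The $\hat m_k$ satisfy the $\AI$-relations with unit $\hat e$. By Proposition \ref{prop:area} they preserve the $\Lambda_0$-span of the $\hat p$, which we call the \emph{lattice}. In this basis
\begin{equation}\label{eq:resc}
\hat m_k\equiv m_k^0\mod T^8,
\end{equation}
where $m_k^0$ counts the polygons in $P$ with $T=1$. This count is finite because the inputs and output determine the area. Since lifts are embedded lines, $m_0^0=0$. Thus the $m_k^0$ define an uncurved $\C$-linear category $\cP$ of taut branes.

\begin{defn}
An \emph{admissible object} of potential $\lambda$ is a direct sum of taut branes with an odd cochain $\beta$ such that $\sum m_k(\beta,\dots,\beta)=\lambda e$ and, for some choice of phases, $\beta$ has coefficients in $\Lambda_+$ in the basis $\hat p$.
\end{defn}

For example, $(\BL,\bb_p)$ is admissible for each $p\in\Lambda_+^3$, where $\bb_p$ is the value of $\bb=x\hat X+y\hat Y+z\hat Z$ at $p$. It is an object of the Fukaya category only if $p$ lies in the Maurer--Cartan polydisc.

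\section{Zigzags and the pair of pants}\label{sec:zig}

\subsection{Zigzags}
Let $S\subset P$ be a connected open set containing a curve $K$, and let $\tilde S$ be its universal cover. Assume that the parts in $S$ of all curves considered lift to properly embedded lines in $\tilde S$. Polygons contained in $S$ define uncurved $\AI$-operations $m^S_k$. Fix a lift $\tilde K$, and let $\gamma$ be the deck transformation given by going once around $K$.

\begin{defn}
A \emph{zigzag along $K$ in $S$} is a sequence of lifts $\tilde M_i$, $i\in\Z$, of curves $M_i\ne K$, with $\tilde M_{i+2r}=\gamma\tilde M_i$ for some $r\ge1$, such that:
\begin{enumerate}
\item $\tilde M_i$ meets $\tilde K$ in exactly one point $k_i$, and the $k_i$ occur in order;
\item $\tilde M_i$ meets $\tilde M_{i+1}$ in exactly one point $t_i$, lying to the left of $\tilde K$ for even $i$ and to the right for odd $i$.
\end{enumerate}
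\end{defn}

The points $k_i,k_{i+1},t_i$ are the corners of a convex triangle with \emph{tip} $t_i$. The bases of these triangles tile $\tilde K$.

\begin{lemma}\label{lem:zig}
Suppose either that $S=P$ and the curves are taut, or that no $M_i$ is contained in $S$. Make $K$ a brane with any bundle $V$, and make each $M_i$ a rank one brane. Let $\delta$ exceed the areas of the triangles. Then there are direct sums $M_-,M_+$ of iterated extensions of shifts of the $M_i$, and morphisms
$$K\xrightarrow{\ f\ }M_-\xrightarrow{\ \kappa\ }M_+\xrightarrow{\ g\ }K$$
closed under $m_1^S$, such that
$$m_2^S(f,\kappa)=0,\qquad m_2^S(\kappa,g)=0,\qquad m_3^S(f,\kappa,g)=T^\delta e.$$
Here $f,g$ are even with coefficients in $\C$, and $\kappa$ is odd with coefficients in $\Lambda_+$. In particular, $T^\delta e$ factors through the twisted complex $N=(M_-\oplus M_+,\kappa)$.
\end{lemma}

\begin{proof}
We may assume that $V$ has pure degree. Let $U$ be the flat bundle on a circle with fiber $\C[u]/(u-1)^{2J+1}$ and monodromy $u$. It is an iterated extension of trivial bundles. Let $\xi$ be the functional on its fiber with $\xi(1)=1$ and $\xi(u^j)=0$ for $0<|j|\le J$.

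Let $M_-$ be the sum of the branes $V_{k_i}\otimes M_i\otimes U$ over the odd $i$ in one period. Define $M_+$ in the same way with even $i$. Let $f$ have component $\mathrm{id}\otimes1$ at $k_i$ for odd $i$, and let $g$ have component $\mathrm{id}\otimes\xi$ at $k_i$ for even $i$. Shift the summands so that $f$ and $g$ are even.

Read counterclockwise, the sides of every triangle lie on $K$, $M_-$, $M_+$ in this order. Its tip is therefore a generator from $M_-$ to $M_+$, and it is odd since the triangle is rigid. Define the component of $\kappa$ at this tip as a scalar multiple of the tensor product of two maps: parallel transport in $V$ along the base, and the rank one map $v\mapsto\xi(v)\cdot1$, with $U$ trivialized along the other two sides. Choose the scalar so that the triangle contributes $T^\delta\mathrm{id}$ to $m_3^S(f,\kappa,g)$ along its base. This scalar has positive valuation.

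Now lift to $\tilde S$ a polygon whose inputs are consecutive members of $(f,\kappa,g)$. An edge on $M_i$ between two inputs differs from a side of one of our triangles by some number $j$ of turns around $M_i$, and it contributes the factor $\xi(u^j)$. If $M_i\not\subset S$, then $j=0$. In the taut case only finitely many classes contribute, so for large $J$ all terms with $j\ne0$ vanish.

The remaining polygons have boundary on $\tilde K\cup\tilde M_i\cup\tilde M_{i+1}$ for some $i$. These lines are embedded and meet pairwise once. So there are no bigons or quadrilaterals, and the only triangles are those of the zigzag. Hence $f,\kappa,g$ are closed. Moreover $m_3^S(f,\kappa,g)$, computed on forms, is a section of $\operatorname{End}V$ equal to $T^\delta\mathrm{id}$ away from the points $k_i$.

By (F2) and the $\AI$-relation for $(f,\kappa,g)$, the jump of this section across $k_i$ is, up to sign, the coefficient at $k_i$ of $m_2^S(f,\kappa)$ for even $i$, and of $m_2^S(\kappa,g)$ for odd $i$. The jumps are zero, so both products vanish. The same relation then shows that the section is flat, hence equal to $T^\delta e$. Since all the lower operations vanish, these identities persist in the canonical model.
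\end{proof}

\subsection{Generation in the pair of pants}

\begin{lemma}\label{lem:cyl}
Freely homotopic taut curves, with corresponding brane structures, are isomorphic in $\cP$.
\end{lemma}

\begin{proof}
They lift to isotopic embedded circles in the cylindrical cover of $P$ defined by their class. Both are balanced, so the signed area between the lifts is zero. The lifts are therefore Hamiltonian isotopic, and hence isomorphic in the exact Fukaya category of the cylinder. The morphisms that lift to these two circles form a subcategory of $\cP$, which contains the required isomorphism.
\end{proof}

\begin{prop}\label{prop:pants}
The Seidel Lagrangian $\BL$ split-generates $\cP$.
\end{prop}

\begin{proof}
Give $P$ its complete hyperbolic metric, which has area $2\pi$. For $4/\pi$ times its area form, $\vartheta$ can be taken to be $4/\pi$ times the Levi-Civita connection form. Closed geodesics are then balanced. By Moser's theorem, any finite set of primitive closed geodesics becomes a set of taut curves after an ambient isotopy. After a small Hamiltonian perturbation, they can be added to any given collection.

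Call a primitive closed geodesic \emph{good} if its taut representatives, in every collection, carry a rank one brane split-generated by $\BL$. By (F3), Lemma \ref{lem:cyl}, and Lemma \ref{lem:zig} with $T=1$, we have:
\begin{quote}
$(*)$ If a primitive closed geodesic has a zigzag of good geodesics, then every brane on a taut representative of it is split-generated by $\BL$.
\end{quote}
Let $\cG$ be the closure, in the space of geodesics of the hyperbolic plane $\HH$, of the set of lifts of good geodesics. Every closed geodesic has a periodic zigzag of geodesic lines, obtained by placing tips close to it on alternate sides. The zigzag conditions are open. So it suffices to show that $\cG$ contains every geodesic.

\emph{Step 1. If two members of $\cG$ cross, then any geodesic joining an end of one to an end of the other lies in $\cG$.} By approximation, we may assume that they are the axes of elements $\gamma_0,\gamma_1$ representing good geodesics. Let $o$ be their crossing point and let $l\ge2$. Let $k_0$ and $k_1$ be the midpoints of $[\gamma_0^{-l}o,o]$ and $[o,\gamma_1^lo]$. Writing $\sigma_q$ for the half turn about $q$, we have
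$$\gamma:=\gamma_1^l\gamma_0^l=(\sigma_{k_1}\sigma_o)(\sigma_o\sigma_{k_0})=\sigma_{k_1}\sigma_{k_0}.$$
Thus $\gamma$ is a translation along the line through $k_0$ and $k_1$. The $\gamma$-translates of the two axes form a zigzag along this line, with consecutive tips $o$ and $\sigma_{k_1}o$.

The element $\gamma$ is not a proper power. Indeed, in a free group an equation $\gamma_1^l\gamma_0^l=\eta^m$ with $l,m\ge2$ forces $\gamma_0$ and $\gamma_1$ to commute \cite{LS}. So $\gamma$ is good by $(*)$. As $l\to\infty$, its axis tends to the geodesic joining the repelling end of $\gamma_0$ to the attracting end of $\gamma_1$. Inverting $\gamma_0$ or $\gamma_1$ gives the other three cases.

\emph{Step 2.} Let $L$ be the geodesic homotopic to $\BL$. It is good by Lemma \ref{lem:cyl}. Since $L$ is essential and not peripheral, each of its complementary discs contains at most one puncture. Its image therefore carries all of $\pi_1(P)$, and the union of its lifts is connected.

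Enumerate the lifts so that each after the first crosses an earlier one. We claim that all geodesics between their ends lie in $\cG$. Suppose this holds for the set $B$ of ends of the first $j$ lifts. The next lift has points of $B$ on both sides, so each point of $B$ is an end of a member of $\cG$ crossing it. Step 1 gives the claim for $j+1$ lifts. The ends of the lifts are dense in $\partial\HH$, so $\cG$ contains every geodesic.
\end{proof}

\section{The mirror functor on admissible objects}\label{sec:functor}

\subsection{Matrix factorizations}
For $\rho\ge0$ put
$$\cR_\rho=\Lambda_0[[T^{-\rho}x,T^{-\rho}y,T^{-\rho}z]][T^{-1}].$$
This is the ring of bounded analytic functions on the polydisc where all three valuations exceed $\rho$. We have $\cO\subset\cR_0\subset\cR_3$. The functor $\LM$ is defined on the whole Fukaya category and takes values in $\MF(\cR_3,W-\lambda)$.

For a critical point $p$, let $\widehat\cO_p$ be the ring of formal power series at $p$, and put
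$$\cM_p=D^\pi\MF(\widehat\cO_p,W-W(p)).$$
By Takahashi \cite[Main Theorem]{Ta}, thick subcategories of the stable category of a local hypersurface correspond to specialization-closed subsets of its singular locus. Our singularities are isolated, so \emph{every nonzero object split-generates $\cM_p$}. The next lemma is a form of the usual passage to completions; compare \cite{Dy}.

\begin{lemma}\label{lem:MF}
Let $A$ be $\cO$ or $\cR_\rho$. Taylor expansion gives an equivalence
$$D^\pi\MF(A,W-\lambda)\cong\prod_p\cM_p,$$
where $p$ runs over the critical points of value $\lambda$ in the polydisc of $A$.
\end{lemma}

\begin{proof}
Let $F_1(x),F_2(y),F_3(z)$ be the minimal polynomials of the coordinates in the Jacobian ring. Let $A'$ be the product of the rings $\widehat\cO_p$ over their common zeros in the polydisc of $A$. A linear factor of $F_i$ whose root is outside that polydisc is a unit of $A$. Weierstrass division by the remaining factors shows that $A\to A'$ induces a quasi-isomorphism of Koszul complexes on $(F_1,F_2,F_3)$.

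Let $H$ be a morphism complex in $\MF(A,W-\lambda)$, and let $C$ be the cone of $H\to H\otimes_AA'$. The tensor product of $C$ with the Koszul complex is acyclic. Differentiating the factorization equation shows that the Jacobian ideal acts null-homotopically on $H$, and on $C$. This tensor product is therefore a sum of shifts of $C$. So $C$ is acyclic, and Taylor expansion is fully faithful.

A factor of $A'$ contributes zero unless its point is critical with value $\lambda$. At such a point $p$, write $W-\lambda=\sum(x_i-p_i)w_i$ with $w_i\in\cO$. The associated Koszul factorization is nonzero in $\cM_p$ and zero at the other points. These objects split-generate the product.
\end{proof}

By Lemma \ref{lem:crit}, the rings $\cO$ and $\cR_0$ give the same category.

\subsection{Mirror functor on the morphism level}
Up to signs, the functor of \cite[Section 2.3]{CHL} sends $(K,\beta)$ to $(\hom(\BL,K),m_1^{\bb,\beta})$, and sends a sequence of morphisms $(u_1,\dots,u_k)$ to
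$$m_{k+1}^{\bb,\beta_0,\dots,\beta_k}(\,\cdot\,,u_1,\dots,u_k).$$
For admissible objects, the coefficient of each monomial in $x,y,z$ converges in the lattice, after multiplication by a fixed power of $T$. The same formulas therefore define an $\AI$-functor
$$\Phi:\{\text{admissible objects of potential }\lambda\}\longrightarrow\MF(\cR_0,W-\lambda).$$
With $m^0$ in place of $m$, they define $\Phi^0:\cP\to\MF(\C[[x,y,z]],-xyz)$.

The endomorphism algebra $A_\BL$ of $\BL$ in $\cP$ has $m_1^0=0$. Under $m_2^0$ it is the exterior algebra on $X,Y,Z$ \cite[Section 10]{Se}. Its products come from the two triangles and the constant polygons.

\begin{prop}\label{prop:koszul}
The functor $\Phi^0$ is cohomologically fully faithful.
\end{prop}

\begin{proof}
By Proposition \ref{prop:pants}, it suffices to consider endomorphisms of $\BL$. The differential of $\Phi^0(\BL)=A_\BL[[x,y,z]]$ is left multiplication by $xX+yY+zZ$, up to sign and terms of order at least two. Filter its endomorphism complex by order in $x,y,z$. This filtration is complete.

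The first nonzero differential of the spectral sequence is that of the endomorphism complex of the Koszul resolution of $\C$. Its cohomology is $\operatorname{Ext}_{\C[x,y,z]}(\C,\C)$, which has dimension $8$. Right multiplications by $A_\BL$ give $8$ independent cocycles of order zero, and there are no coboundaries of that order. So they form a basis. They are the leading terms of the cocycles $\Phi^0_1(u)$ for $u\in A_\BL$. Hence $\Phi_1^0$ is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{thm:ff}
The functor $\Phi$ is cohomologically fully faithful.
\end{theorem}

\begin{proof}
Fix two admissible objects. Replacing $m$ by $\hat m$ multiplies $\Phi_1$ and both differentials by $T^4$. We may therefore form the cone $C$ of $\Phi_1$ using $\hat m$, the lattices, and the ring $\Lambda_0[[x,y,z]]$. As a module, $C$ is a product of copies of $\Lambda_0$. By \eqref{eq:resc} and admissibility, its differential is $d=d^0+T^\epsilon d'$ for some $\epsilon>0$. Here $d^0$ is the differential of the cone $C^0$ of $\Phi_1^0$ for the underlying branes.

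By Proposition \ref{prop:koszul}, $C^0$ is an acyclic complex of linearly compact $\C$-vector spaces. It thus has a continuous contraction $h$. Continuity means that each output coordinate depends on finitely many input coordinates, so $h$ extends to $C$. The null-homotopic chain map $dh+hd$ is congruent to the identity modulo $T^\epsilon$, and so it is invertible. Hence $C$ is acyclic.
\end{proof}

\begin{lemma}\label{lem:point}
For every critical point $p$, the image of $\Phi(\BL,\bb_p)$ in $\cM_p$ is nonzero.
\end{lemma}

\begin{proof}
The value at $p$ of its differential is $\pm m_1^{\bb_p,\bb_p}$. Differentiating the Maurer--Cartan equation gives $m_1^{\bb_p,\bb_p}(\hat X)=\partial_xW(p)e=0$, and similarly for $\hat Y$ and $\hat Z$. These three elements generate the lattice under the deformed product, since they do so modulo $\Lambda_+$. By the Leibniz rule the differential vanishes at $p$. The factorization is therefore not contractible over $\widehat\cO_p$.
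\end{proof}

\subsection{Three Seidel curves}\label{sec:three}
Choose $0<r<1$ so that every coordinate of every critical point has valuation greater than $4r$. Let $L_1$ be a Seidel curve with triangles of area $2r$ and lunes of areas $2r$, $4-3r$, $4-3r$. By \eqref{eq:wX}, its generators $X,Y,Z$ have weights
$$4r,\qquad4-r,\qquad4-r.$$
Define $L_2$ and $L_3$ by permuting the lunes cyclically. We allow small Hamiltonian perturbations to achieve general position.

\begin{prop}\label{prop:three}
For every critical point $p$, the object $(\BL,\bb_p)$ is isomorphic to an admissible object $E_p=(L_i,\beta)$ which belongs to the Fukaya category.
\end{prop}

\begin{proof}
Write $p=(x,y,z)$. By Lemma \ref{lem:crit} and symmetry, we may assume $\val(y),\val(z)\ge4$. We use $L_1$.

Both $\BL$ and $L_1$ are null-homologous in $P$. Lift them to the universal abelian cover, compatibly with the isotopy between them. This grades their morphisms by $H_1(P)$, and $m^0$ preserves degrees. On each curve, the degrees of $X,Y,Z$ are the classes of the three punctures, up to a common sign. The only relation among them is that their sum is zero. The isomorphism $\phi:\BL\to L_1$ of Lemma \ref{lem:cyl} has degree zero, and we can choose a contraction $h$ of its cone of degree zero.

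Apply Lemma \ref{lem:newton} to the operations $\hat m$ on the lattices, with $E=(\BL,\bb_p)$, $Q=L_1$, $\delta=0$ and $\epsilon>0$ small. We obtain an admissible object $(L_1,\beta)$ isomorphic to $E$. To estimate $\beta$, define for $\eta\in H_1(P)$
$$\nu(\eta)=\min\big(\{8\}\cup\{\val(x^iy^jz^k):i,j,k\ge0,\ i\deg X+j\deg Y+k\deg Z=\eta\}\big).$$
This function is subadditive, and $\nu(0)=0$. By \eqref{eq:resc}, the $\Lambda_0$-span of the elements $T^{\nu(\deg q)}\hat q$ is closed under all $\hat m_k$. It contains $\bb_p$, $\phi$, $h$ and the units. So it contains every term of the iteration in Lemma \ref{lem:newton}, and hence contains $\beta$.

The monomials with the degree of $X$ are the $x(xyz)^k$. So the coefficient of $\hat X$ in $\beta$ has valuation at least $\min(8,\val(x))>4r$. In the same way, the coefficients of $\hat Y$ and $\hat Z$ have valuation at least $4>4-r$. The remaining odd generator is the point class, which has weight zero. Thus $\beta$ has coefficients in $\Lambda_+$ in the original basis.
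\end{proof}

\section{Generation by geodesics}\label{sec:gen}

\begin{theorem}\label{thm:geod}
Let $E$ be any object of $\Fuk_\lambda(\cX,\tau)$. After enlarging the collection, $E\oplus E[1]$ is isomorphic to an object of $\Fuk_\lambda(\cX,\tau)$ which is admissible.
\end{theorem}

\begin{proof}
Let $K$ be the union of the curves in the given collection. Choose $\epsilon_E>0$ so that $\lambda$ and the bounding cochain of $E$ vanish modulo $T^{\epsilon_E}$. Call a $2$-form \emph{compatible} if it has the same integral as $\omega$ on each component of $\cX\setminus K$.

\emph{Step 1. A metric which is flat near $K$.}
Let $U\subset P$ be a closed regular neighborhood of the graph $K$. Let $\omega_{hyp}$ be $4/\pi$ times the hyperbolic area form. Choose a compatible form $\omega_0\ge0$ on $P$ which vanishes exactly on $U$ and equals $\omega_{hyp}$ near the punctures. The difference $\omega_0-\omega_{hyp}$ is smooth on the sphere and has integral zero. Solving a Poisson equation gives a smooth function $v$ on the sphere such that $\mathsf g=e^{2v}\mathsf g_{hyp}$ has curvature form $-\frac\pi4\omega_0$.

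Since $v$ is harmonic near the punctures, $4/\pi$ times the connection form of $\mathsf g$ is a form $\vartheta_0$ normalized for $\omega_0$. Closed $\mathsf g$-geodesics are balanced for $\vartheta_0$ with phase zero. The weight of a generator at a crossing is $4/\pi$ times an angle, so it is strictly positive.

Every geodesic segment can be approximated by segments of primitive closed geodesics which leave $U$. To see this, note that the universal cover is nonpositively curved and bi-Lipschitz to $\HH$. The directions at any point thus correspond homeomorphically to $\partial\HH$. Parabolic fixed points are dense, so after a small rotation the segment extends to a geodesic $\ell$ running into a cusp. It meets the negatively curved region, and by the flat strip theorem it is the only geodesic with its ends. Choose hyperbolic deck transformations whose fixed points tend to these ends. By the Morse lemma their $\mathsf g$-axes meet a fixed compact set, so they converge to $\ell$.

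\emph{Step 2. The zigzags.}
Let $h>0$ be small. Mark an even number of points on each curve of $K$, with consecutive distances between $h$ and $3h$, and at distance at least $h/3$ from the double points. Push them off the curve by $h^{3/2}$, alternately to the left and right, to obtain tips. Join consecutive tips by geodesic segments.

In normal coordinates along the curve, each segment has slope of order $h^{1/2}$, and this slope varies by $O(h)$. So it crosses that branch exactly once, transversally. The resulting triangles lie in the interior of $U$, within $h^{3/2}$ of their bases. No tip belongs to a triangle other than its own. These conditions are open. By Step 1 we may assume that the segments lie on primitive closed geodesics which leave $U$. Let $M$ be the union of these geodesics.

Perturb $M$ slightly so that $K\cup M$ has only transverse double points. Each curve of $M$ can be rebalanced by pushing a short arc sideways in the region $\omega_0>0$, away from the double points. For small perturbations, all weights at the double points of $M$ stay positive, and the lifts stay embedded.

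Let $Z$ be the union of the closed triangles, and let $S\subset U$ be a thin open neighborhood of $Z$. A segment prolonged beyond a tip leaves $Z$ at once, so we may take $S$ such that it leaves $S$ shortly afterwards. The curves of $K$ are reduced paths in the graph $K$, so they lift to embedded lines in the universal cover of each component of $U$. Near a double point of $K$ a segment may cross the second branch, but that branch belongs to a different lift. Each curve of $K$ therefore has a zigzag in its component of $S$, and Lemma \ref{lem:zig} applies.

\emph{Step 3. Making the triangles small.}
Modify $\omega_0$ on small discs around the punctures, disjoint from $K\cup M$, so that it becomes smooth and positive there with the same integrals. Choose a compatible form $\omega_1\ge0$ vanishing exactly on $Z$. For small $s>0$,
$$\omega_s=(1-s-s^2)\omega_0+s\omega_1+s^2\omega$$
is a compatible area form. The corresponding combination of the forms $\vartheta$ tends to $\vartheta_0$ as $s\to0$. After pushing the same short arcs by $O(s)$, the curves of $M$ are taut for $\omega_s$, with positive weights at all double points.

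The triangles have area $O(s^2)$. Every component of $\cX\setminus(K\cup M)$ outside $Z$ has area at least $\epsilon=Cs$, for a constant $C>0$. Fix $s$ so small that $\epsilon<\epsilon_E$, and that some $\delta$ exceeding the areas of all the triangles satisfies $16\delta<\epsilon$.

By compatibility, $\omega_s-\omega$ has a primitive vanishing on the tangent lines of $K$. Moser's argument gives a diffeomorphism of $\cX$ which preserves $K$ and carries $\omega_s$ to $\omega$. Transport $M$, $Z$ and $S$ by it. The statements above now hold for $\omega$. Add $M$ to the collection using (F3), so that $E$ is unchanged.

\emph{Step 4. The bounding cochain.}
The image of a nonconstant holomorphic polygon is a union of closed complementary regions of $K\cup M$. If its area is less than $\epsilon$, it lies in $Z$. So the identities of Lemma \ref{lem:zig} hold for the full operations modulo $T^\epsilon$, and the curvature of $M$ vanishes modulo $T^\epsilon$.

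Modulo $T^\epsilon$, the object $E$ is the direct sum of its branes. Apply Lemma \ref{lem:zig} to each of them, take the direct sum, and multiply $f$ by $T^\delta$. We obtain an $\epsilon$-flat object $N$ supported on $M$, with morphisms $f:E\to N$ and $g:N\to E$ such that $g\circ f=T^{2\delta}$ in $\cH_\epsilon$.

Proposition \ref{prop:retract} gives an object of $\Fuk_\lambda(\cX,\tau)$ supported on $M$ and isomorphic to $E\oplus E[1]$. All generators of morphisms between curves of $M$ have nonnegative weight. Its bounding cochain therefore also has coefficients in $\Lambda_+$ in the rescaled basis, and the object is admissible.
\end{proof}

\section{Homological mirror symmetry}\label{sec:hms}

\subsection{Arbitrary bulk deformations}

\begin{theorem}\label{thm:main}
The objects $E_p$ with $W_\tau(p)=\lambda$ split-generate $\Fuk_\lambda(\cX,\tau)$, and $\Phi$ induces equivalences
$$D^\pi\Fuk_\lambda(\cX,\tau)\ \cong\prod_{W_\tau(p)=\lambda}\cM_p\ \cong\ D^\pi\MF(\cO,W_\tau-\lambda).$$
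\end{theorem}

\begin{proof}
By Lemma \ref{lem:point} and Proposition \ref{prop:three}, the component of $\Phi(E_p)$ in $\cM_p$ is nonzero, and so it split-generates $\cM_p$. By Lemma \ref{lem:MF}, the objects $\Phi(E_p)$ split-generate $D^\pi\MF(\cR_0,W-\lambda)$. Theorem \ref{thm:ff} then shows that the split closure of the $E_p$ is equivalent to this category and contains every admissible object of potential $\lambda$.

By Theorem \ref{thm:geod}, any object of the Fukaya category is a summand of an admissible one in a larger collection. Enlarging the collection is fully faithful, so the $E_p$ split-generate in the original collection as well. Lemmas \ref{lem:crit} and \ref{lem:MF} give the two displayed descriptions.
\end{proof}

\begin{theorem}\label{thm:loc}
Under these equivalences,
$$D^\pi\LM:D^\pi\Fuk_\lambda(\cX,\tau)\to D^\pi\MF(\cR_3,W_\tau-\lambda)$$
is the projection onto the factors $\cM_p$ with $p$ in the Maurer--Cartan polydisc. Consequently, the following are equivalent:
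\begin{enumerate}
\item every critical point of value $\lambda$ lies in that polydisc;
\item $D^\pi\LM$ is an equivalence;
\item the objects $(\BL,\bb_q)$ of potential $\lambda$, with $q$ in that polydisc, split-generate.
\end{enumerate}
\end{theorem}

\begin{proof}
On the split-generators $E_p$, the functor $\LM$ is $\Phi$ followed by extension of scalars from $\cR_0$ to $\cR_3$. Lemma \ref{lem:MF} identifies this extension with the projection. Each $\cM_p$ is nonzero, so (1) and (2) are equivalent.

If (1) holds, then (3) follows from $E_p\cong(\BL,\bb_p)$. If (1) fails, then $D^\pi\LM$ kills a nonzero object. Evaluating at $q$ shows that this object is orthogonal to every $(\BL,\bb_q)$ in (3), so (3) fails.
\end{proof}

\subsection{The undeformed orbifold sphere}

\begin{corollary}\label{cor:zero}
Let $\tau=0$. Then $D^\pi\LM$ is an equivalence for all $a,b,c\ge2$ and all $\lambda$. If $\chi\le0$, the origin is the only critical point. If $\chi>0$, then $W$ is a polynomial and
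$$D^\pi\Fuk_\lambda(\Pabc)\cong D^\pi\MF(\Lambda[x,y,z],W-\lambda).$$
\end{corollary}

\begin{proof}
Put $Q=T^8$. By \eqref{eq:area}, each term of $W$ is a complex multiple of $Q^{n-1}x^iy^jz^k$. The derivation of that formula applies to any area form giving equal areas to the two triangles. After scaling, it reads
$$\omega(\Delta)=iw(X)+jw(Y)+kw(Z)+(n-1)\,\omega(\cX).$$
Vary the area of the lune around $p_a$ and use \eqref{eq:wX}. This gives $d_a=i+n-1$, and similarly for $d_b$ and $d_c$. Since $n=d_a/a+d_b/b+d_c/c$, we obtain
\begin{equation}\label{eq:hom}
\frac ia+\frac jb+\frac kc+(n-1)\chi=1.
\end{equation}

For $s\in\R$, let $\sigma_s$ be the automorphism $Q^t\mapsto e^{s\chi t}Q^t$ of $\Lambda$. By \eqref{eq:hom}, the rule
$$(x,y,z)\mapsto(e^{-s/a}\sigma_sx,\ e^{-s/b}\sigma_sy,\ e^{-s/c}\sigma_sz)$$
defines an action of $\R$ on the finite set of critical points. This action is trivial because $\R$ is divisible. So the coordinate $x$ of a critical point contains only powers $Q^t$ with $\chi t=1/a$, and $t>0$ by Lemma \ref{lem:crit}.

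If $\chi\le0$, it follows that $x=0$. If $\chi>0$, then $\val(x)\ge8/(a\chi)\ge8$, since $b,c\ge2$ implies $a\chi\le1$. The same holds for $y$ and $z$. All critical points thus lie in the Maurer--Cartan polydisc, and Theorem \ref{thm:loc} applies.

For $\chi>0$, equation \eqref{eq:hom} has finitely many solutions and gives
$$W=Q^{1/\chi}\,W_\C\big(Q^{-1/(a\chi)}x,\ Q^{-1/(b\chi)}y,\ Q^{-1/(c\chi)}z\big)$$
for a complex polynomial $W_\C$. Each complex critical point of $W_\C$ gives a critical point of $W$ in $\Lambda_0^3$. So there are finitely many of them, and they account for all critical points of $W$ in $\Lambda^3$. The proof of Lemma \ref{lem:MF} now applies to $A=\Lambda[x,y,z]$ and yields the same product.
\end{proof}

\begin{remark}
For $(a,b,c)=(2,3,3)$, the computation in \cite{CHKL} gives
$$W_\C=-xyz+x^2-y^3-z^3-4yz+2.$$
Its critical points are $(0,0,0)$ and $(8,-4\zeta,-4\bar\zeta)$ with value $2$, and $(2,-2\zeta,-2\bar\zeta)$ with value $-2$, where $\zeta^3=1$. So the derived Fukaya category has four factors at $\lambda=2T^{48}$, has three factors at $\lambda=-2T^{48}$, and is zero otherwise.
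\end{remark}

\end{document}
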